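\documentclass[12pt]{amsart}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{quest}[thr]{Question}
\newtheorem{prob}[thr]{Problem}

\theoremstyle{remark}
\newtheorem{observ}[thr]{Observation}

\numberwithin{equation}{section}

\def\op{\oplus}
\def\ot{\otimes}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\eps{\varepsilon}

\begin{document}

\title[Tropical matrix factorization is hard]{A short proof that tropical matrix factorization is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropical product of real matrices $B$ and $C$ has entries $\min_t(B_{it}+C_{tj})$. Shitov proved that, for each fixed $k\geq7$, it is NP-complete to recognize the integer matrices that are tropical products with inner dimension $k$. We give a short proof of this theorem by expressing the least inner dimension of certain matrices as a coloring number. The proof applies to all $k\geq6$, with entries written in unary. A second short reduction covers $k=5$ for entries written in decimal.
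\end{abstract}

\maketitle

\section{Introduction}

In the \textit{tropical semiring}, the sum of two real numbers is $a\op b=\min\{a,b\}$ and their product is $a\ot b=a+b$. Matrices are multiplied accordingly, so that $[B\ot C]_{ij}=\min_t(B_{it}+C_{tj})$. We are concerned with the following invariant, which also goes by the names of Barvinok rank and combinatorial rank.

\begin{defn}
A matrix $A\in\R^{m\times n}$ has \textit{factor rank} at most $k$ if $A=B\ot C$ for some $B\in\R^{m\times k}$ and $C\in\R^{k\times n}$. Its factor rank is the least such $k$.
\end{defn}

Matrices of small factor rank appear in combinatorial optimization~\cite{Barv} and in tropical geometry~\cite{DSS}. Computing the factor rank is NP-hard in general~\cite{DSS}, and Barvinok asked what happens when the rank is bounded in advance.

\begin{quest}\cite{Barv}\label{que1}
Is it true for each fixed $k$ that the matrices of factor rank at most $k$ can be recognized in polynomial time?
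\end{quest}

Polynomial algorithms exist for $k\leq3$, see~\cite{DSS, Sh3}. However, Shitov~\cite{Sh} showed that the problem is NP-complete for every $k\geq7$, even with entries written in unary. His survey~\cite[Section~2]{ShB} lists the cases $k=4,5,6$ as open. We give a much shorter proof of his theorem, and we also settle the cases $k=5$ and $k=6$.

The proof in~\cite{Sh}, which is the closest earlier work and the only proof we know of, has four stages. It passes to matrices with infinite entries, reduces an auxiliary problem on intermediate matrices to exact factorization, encodes graph $3$-colorability in that problem by analyzing the factorizations of inner dimension three, and factors an auxiliary matrix. We keep three of its ideas: a product of small inner dimension accounts for most entries of the matrix, a border resembling the identity matrix reserves summands for this product, and a pair of opposite linear functions compares two labels. What we change is that the remaining entries are exactly the diagonal ones. A factorization then amounts to a coloring of the diagonal, and the factors never have to be determined.

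Coloring an entry by a summand that attains it is a known way to bound tropical ranks from below, see Cartwright and Chan~\cite[Section~2]{CC}. For our matrices this kind of bound is exact. The coloring number involved is a weighted form of the dichromatic number of Neumann-Lara~\cite{NL}, whose NP-hardness for two colors is due to Bokal et al.~\cite{BFJKM}. We need a version of this hardness for special digraphs, and we prove it directly.

Throughout, inequalities between vectors or matrices are entrywise. A matrix of the form $(u_i+v_j)$ is called \textit{rank-one}. Taking the columns of $B$ and the rows of $C$ as the vectors $u$ and $v$, we see that $A$ has factor rank at most $k$ exactly when it is the entrywise minimum of $k$ rank-one matrices.

\section{Preliminaries}\label{secprelim}

We fix a positive integer $k$ and study the following problem. Integers are written in decimal unless we say otherwise.

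\begin{prob} TROPICAL MATRIX $k$-FACTORIZATION ($k$-TMF).

Given a matrix $A\in\Z^{m\times n}$.

Question: Is the factor rank of $A$ at most $k$?
\end{prob}

\begin{lem}\label{lemNP}
The problem $k$-TMF is in NP.
\end{lem}

\begin{proof}
For every position $(i,j)$, guess an index $\tau(i,j)\in\{1,\ldots,k\}$. Consider the linear system in the entries of $B$ and $C$ which requires $B_{it}+C_{tj}\geq A_{ij}$ for all $i,j,t$, with equality when $t=\tau(i,j)$. A factorization exists if and only if this system is feasible for some guess, and feasibility of a rational linear system is decidable in polynomial time~\cite{Kh}.
\end{proof}

It remains to prove hardness. Section~\ref{secborder} turns a coloring problem into $k$-TMF, and Section~\ref{secsplit} shows that this coloring problem is hard. These two sections suffice for Shitov's theorem, including its unary form. Section~\ref{secpart} is needed only for $k=5$. The conclusions are collected in Section~\ref{secmain}.

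\section{Factoring bordered matrices}\label{secborder}

Let $W$ be a square matrix. A \textit{cycle} is a sequence $i_1,\ldots,i_q$ of $q\geq2$ distinct indexes, and its \textit{weight} is $W_{i_1i_2}+\ldots+W_{i_{q-1}i_q}+W_{i_qi_1}$. A coloring of the indexes is \textit{admissible} if no monochromatic cycle has positive weight. We write $\chi(W)$ for the least number of colors in an admissible coloring.

\begin{defn}\label{defA}
Let $P\in\Z^{n\times d}$ and $Q\in\Z^{d\times n}$ be such that $W=P\ot Q$ has positive diagonal. Let $M\geq1$ be the largest absolute value of an entry of $P$, $Q$, or $W$. We define the matrix
$$A(P,Q)=\left(\begin{array}{c|c} E & Q\\\hline P & W^\circ\end{array}\right)$$
with rows and columns indexed by $1',\ldots,d',1,\ldots,n$. Here $E$ has $0$ on the diagonal and $2M$ elsewhere, and $W^\circ$ is $W$ with its diagonal entries replaced by $0$.
\end{defn}

\begin{thr}\label{thrrank}
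The factor rank of $A=A(P,Q)$ equals $d+\chi(W)$.
\end{thr}

\begin{proof}
Step~1 proves the lower bound, and Steps~2 and~3 prove the upper bound.

\textit{Step~1.} Suppose $A$ is the minimum of $k$ rank-one matrices. Color each index $\alpha$ by one of these matrices that attains the entry $A_{\alpha\alpha}=0$. If all indexes of a cycle have the color $(u_\alpha+v_\beta)$, then the weight of this cycle in $A$ is at most $\sum_\alpha(u_\alpha+v_\alpha)=0$, the sum being taken over the cycle. Thus the coloring is admissible for $A$.

An index $t'$ forms a positive cycle of length two with every other index: the weight is $4M$ for a primed index, and it is $P_{it}+Q_{ti}\geq W_{ii}>0$ for an unprimed index $i$. Hence each of the $d$ primed indexes has a color of its own. The other $k-d$ colors give an admissible coloring for $W$, so $k\geq d+\chi(W)$.

\textit{Step~2.} For $t=1,\ldots,d$, consider the rank-one matrix $R^t$ with entries $R^t_{\alpha\beta}=A_{\alpha t'}+A_{t'\beta}$. It agrees with $A$ in row $t'$ and in column $t'$. Outside this row and column, we have $R^t_{\alpha\beta}\geq2M-M\geq A_{\alpha\beta}$ if one of $\alpha,\beta$ is primed and the other is not, and $R^t_{\alpha\beta}=4M\geq A_{\alpha\beta}$ if both are primed. For unprimed $i,j$, we have $\min_tR^t_{ij}=W_{ij}$. So the minimum of $R^1,\ldots,R^d$ agrees with $A$ except at the positions $(i,i)$, where it is larger.

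\textit{Step~3.} Let $S$ be a color class of an admissible coloring for $W$. We use the standard longest-path potential. For $i\in S$, let $\pi_i\geq0$ be the largest weight in $W^\circ$ of a walk in $S$ starting at $i$, the walk with no steps having weight $0$. The maximum exists because deleting a loop or a cycle from such a walk does not decrease its weight. By construction, $\pi_i\geq A_{ij}+\pi_j$ for all $i,j\in S$.

Set $u_i=\pi_i$ and $v_i=-\pi_i$ for $i\in S$, and set $u_\alpha=v_\alpha=2M+\max_i\pi_i$ for $\alpha\notin S$. Then $u_\alpha+v_\beta\geq A_{\alpha\beta}$ everywhere, since the left side is at least $2M$ outside $S\times S$. Moreover, $u_i+v_i=0=A_{ii}$ for $i\in S$. Taking one such matrix for each of $\chi(W)$ color classes, together with $R^1,\ldots,R^d$, we obtain $d+\chi(W)$ rank-one matrices whose minimum is $A$.
\end{proof}

\section{Reducing set splitting to admissible colorings}\label{secsplit}

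We start from the following problem.

\begin{prob}\label{probsplit} SET SPLITTING.

Given three-element subsets $S_1,\ldots,S_m$ whose union is $\{1,\ldots,N\}$.

Question: Can $\{1,\ldots,N\}$ be colored with two colors so that no $S_s$ is monochromatic?
\end{prob}

This problem is NP-complete, see~\cite{Lov} and~\cite[SP4]{GJ}. (The version in~\cite{GJ} also allows pairs. A pair $\{x,y\}$ can be replaced by the triples $\{x,y,p\}$, $\{x,y,q\}$, $\{x,y,r\}$, $\{p,q,r\}$ with new elements $p,q,r$.)

\begin{defn}\label{defW}
Take an index $v$ for each element $v\in\{1,\ldots,N\}$ and an index $(s,v)$ for each $s$ and each $v\in S_s$. This gives $n=N+3m$ indexes. Writing $S_s=\{x<y<z\}$, assign vectors $a_i,b_i\in\Z^3$ to each index $i$ as follows:
$$\begin{array}{c|c|c}
i & a_i & b_i\\\hline
v & (v,-v,2m+1) & (v,-v,0)\\
(s,x) & (x,-x,2s+1) & (x,-y,2s)\\
(s,y) & (y,-y,2s) & (y,-z,2s)\\
(s,z) & (z,-z,2s+1) & (x,-z,2s+1)
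\end{array}$$
Define
\begin{equation}\label{eqW}
W_{ij}=1+n\min\{0,\ a_{i1}-b_{j1},\ a_{i2}-b_{j2},\ a_{i3}-b_{j3}\}.
\end{equation}
\end{defn}

Each of the four terms in~\eqref{eqW} is a function of $i$ plus a function of $j$. So~\eqref{eqW} presents $W$ as a tropical product of inner dimension $4$, with all entries $O(n^2)$ in absolute value. Since $a_i\geq b_i$, the diagonal entries of $W$ equal $1$.

For distinct $i,j$, draw an arc $i\to j$ if $a_i\geq b_j$. Then $W_{ij}=1$ on arcs, and $W_{ij}\leq1-n$ on all other pairs of distinct indexes. A cycle has at most $n$ steps, so \textit{it has positive weight if and only if all its steps are arcs}.

\begin{observ}\label{obsarcs}
The arcs have the following properties.

(1) The arcs entering an element $v$ are exactly those from the indexes $(s,v)$, and the opposite arcs $v\to(s,v)$ are present.

(2) No arc goes from $(s,v)$ to $(s',v')$ with $s<s'$.

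(3) For each $s$, the arcs among $(s,x),(s,y),(s,z)$ are exactly
$$(s,x)\to(s,z)\to(s,y)\to(s,x).$$
\end{observ}

\begin{proof}
The inequality $a_i\geq(v,-v,0)$ holds precisely when $a_{i1}=v$, and we have $a_v\geq a_{(s,v)}\geq b_{(s,v)}$. This gives~(1). For~(2), compare the third coordinates: $2s+1<2s'$. The three arcs in~(3) are read off the table. Their reverses $(s,z)\to(s,x)$, $(s,y)\to(s,z)$, and $(s,x)\to(s,y)$ fail in the second, third, and first coordinate, respectively.
\end{proof}

\begin{lem}\label{lemsplit}
The answer in Problem~\ref{probsplit} is `yes' if and only if $\chi(W)\leq2$.
\end{lem}

\begin{proof}
Take an admissible coloring with two colors. By~(1), every index $(s,v)$ has the color opposite to that of $v$. By~(3), the indexes $(s,x),(s,y),(s,z)$ do not all have the same color, so neither do $x,y,z$.

Conversely, color the elements so that no $S_s$ is monochromatic, and give $(s,v)$ the color opposite to that of $v$. Suppose there is a monochromatic cycle of arcs. By~(1), it enters no element $v$. By~(2), the number $s$ is constant along it. By~(3), it passes through all of $(s,x),(s,y),(s,z)$. Then $S_s$ is monochromatic, a contradiction.
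\end{proof}

\section{Reducing partition to admissible colorings}\label{secpart}

If large entries are allowed, inner dimension $3$ is enough. We use another NP-complete problem, see~\cite{Karp} and~\cite[SP12]{GJ}.

\begin{prob}\label{probpart} PARTITION.

Given positive integers $w_1,\ldots,w_m$, where $m\geq2$.

Question: Are there signs $\eps_s=\pm1$ with $\eps_1w_1+\ldots+\eps_mw_m=0$?
\end{prob}

\begin{defn}\label{defV}
Put $c_1=1$, $e_1=m$, and put $c_s=1-m$, $e_s=s$ for $s=2,\ldots,m$. For $s,t\in\{1,\ldots,m\}$, let
$$F_{st}=\min\{1,\ 1+m(e_t-s),\ c_s+m(t-1)\}.$$
With $K=1+w_1+\ldots+w_m$, define a matrix $V$ on the $2m$ indexes $(s,\pm1)$ by
$$V_{(s,\eps),(t,\delta)}=\eps w_s+KF_{st}.$$
\end{defn}

For $t=1$ we get $F_{st}=c_s$, and for $t>1$ we get $F_{st}=\min\{1,1+m(t-s)\}$. Therefore
\begin{equation}\label{eqF}
F_{st}=1\ \mbox{ if } s\leq t,\qquad F_{st}\leq1-m\ \mbox{ if } s>t,\qquad F_{m1}=1-m.
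\end{equation}
In particular, $V$ has positive diagonal. The three terms defining $F$ present $V$ as a tropical product of inner dimension $3$.

\begin{lem}\label{lempart}
The answer in Problem~\ref{probpart} is `yes' if and only if $\chi(V)\leq2$.
\end{lem}

\begin{proof}
The indexes $(s,1)$ and $(s,-1)$ form a cycle of weight $2K>0$. So we need only consider colorings whose two classes are $\{(s,\eps_s)\}$ and $\{(s,-\eps_s)\}$ for some signs $\eps_1,\ldots,\eps_m$.

A cycle of length $q$ in the first class has a step at which $s$ decreases. By~\eqref{eqF}, its weight is at most $K(q-m)+\sum\eps_sw_s$, the sum being taken over the cycle. This is negative if $q<m$. If $q=m$, the bound equals $\sigma=\eps_1w_1+\ldots+\eps_mw_m$, and it is attained by the cycle that visits $s=1,\ldots,m$ in order. Thus the first class has no positive cycle if and only if $\sigma\leq0$. Likewise, the second has none if and only if $-\sigma\leq0$.
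\end{proof}

\section{Main results}\label{secmain}

The first theorem contains Theorems~7.1 and~7.2 of~\cite{Sh}.

\begin{thr}\label{thr6}
For every $k\geq6$, the problem $k$-TMF is NP-complete, even if the entries are written in unary.
\end{thr}

\begin{proof}
Given an instance of Problem~\ref{probsplit}, write the matrix~\eqref{eqW} as $W=P\ot Q$ with inner dimension $d=k-2\geq4$, repeating one of its four terms as often as needed. By Theorem~\ref{thrrank}, the matrix $A(P,Q)$ has factor rank at most $k$ if and only if $\chi(W)\leq2$. By Lemma~\ref{lemsplit}, this happens if and only if the answer for the instance is `yes'. The matrix has order $n+k-2$ and integer entries of absolute value $O(n^2)$, so it can be written in unary in polynomial time. Lemma~\ref{lemNP} completes the proof.
\end{proof}

\begin{thr}\label{thr5}
The problem $5$-TMF is NP-complete.
\end{thr}

\begin{proof}
Given an instance of Problem~\ref{probpart}, write $V=P\ot Q$ with $d=3$ as in Definition~\ref{defV}. The decimal entries of $A(P,Q)$ can be computed in polynomial time. Now apply Theorem~\ref{thrrank} and Lemmas~\ref{lempart} and~\ref{lemNP}.
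\end{proof}

Thus Question~\ref{que1} has a negative answer for every $k\geq5$ unless P${}={}$NP. Our arguments do not decide the case $k=4$, nor the case $k=5$ with unary entries.

Finally, we carry over the corollary on tropical rank in~\cite[Theorem~7.3]{Sh}, by the argument given there. A square matrix $X$ is \textit{nonsingular} if exactly one permutation $\rho$ minimizes $\sum_iX_{i\rho(i)}$. The \textit{tropical rank} of a matrix is the largest order of a nonsingular submatrix, and it never exceeds the factor rank~\cite[Theorem~1.4]{DSS}.

\begin{cor}
For every $k\geq5$, it is NP-hard to decide whether a matrix of tropical rank at most $k$ has factor rank at most $k$.
\end{cor}

\begin{proof}
A nonsingular matrix has nonsingular submatrices of all smaller orders, obtained by restricting the optimal permutation. So, given an instance of $k$-TMF, we can test in polynomial time whether its tropical rank exceeds $k$ by examining the submatrices of order $k+1$. If it does, the answer is `no'. Otherwise, the instance belongs to the restricted problem.
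\end{proof}

\end{document}
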